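# Unconditional uniform convergence of Chebyshev collocation for Riemann–Hilbert problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Olver and Trogdon proved that Chebyshev collocation approximates families of Riemann–Hilbert problems in a weakly uniform sense, assuming a bound on the inverse of the collocation matrix. We show that this bound is false in general. We then prove that oversampling by any fixed factor greater than one makes the method stable for every well-posed problem with an arcwise continuous matrix jump, on contours that may self-intersect. This gives strongly uniform convergence, at the order of best approximation, with no assumption on the discretization. For the original square method we give a necessary and sufficient stability criterion, and verify it for Painlevé II with generic Stokes data.

## 1. Introduction

### 1.1 Previous results

Olver [O] introduced a Chebyshev collocation method for matrix Riemann–Hilbert problems (RHPs). Olver and Trogdon [OT] studied it for families of problems depending on a parameter $\xi$.

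Their main theorem [OT, Theorem 5.2] gives *weakly uniform* convergence: a given accuracy is reached with a degree $n(\xi)$ taking finitely many values. *Strong* uniformity means that every sufficiently large $n$ works for every $\xi$. They obtain it under uniform bounds on many derivatives of the jump [OT, Theorem 5.1], or for methods "of type $(0,0,0)$", a property not established for collocation.

All these results apply to collocation only under [OT, Assumption 6.1]: the inverse of the collocation matrix exists for large $n$ and has norm $O(n^\beta)$. The resulting error bound for a solution in $H^k$ is $O(n^{2+\beta-k})$. The theory is developed further in [TO], and the assumption is checked a posteriori in practice [WB].

The unconditional results known to me concern other settings:

- Fourier methods on the circle [PS], including Trogdon's recent analysis of scalar RHPs [T].
- Stability criteria for weighted polynomial collocation on one interval [JRS, JR], also with fixed singularities of Mellin type [JKM].
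- Stability criteria for low-order and quadrature methods on closed curves with corners [PR, DS].

Oversampled collocation has been analysed for boundary integral equations in [MH]. To my knowledge, there is no earlier stability theorem for Olver's method, square or oversampled, on general intersecting contours.

### 1.2 Setting

A *contour* $\Gamma\subset\mathbb C$ is a finite union of arcs $\Gamma_j=M_j([-1,1])$, where the $M_j$ are Möbius maps. Arcs meet only at endpoints, called *vertices*, and the arcs at a vertex leave it in distinct directions. Put $z_j(\theta)=M_j(\cos\theta)$ for $0\le\theta\le\pi$.

"Continuous" means continuous on each closed arc separately. A *jump* is a continuous function $G:\Gamma\to\mathbb C^{d\times d}$. Let $\mathcal Cu(z)=\frac1{2\pi i}\int_\Gamma\frac{u(s)}{s-z}ds$. The function $\Phi=I+\mathcal Cu$ satisfies $\Phi^+=\Phi^-G$ exactly when
$$A_Gu:=\mathcal C^+u-(\mathcal C^-u)G=G-I .$$
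We write $u_G$ for the solution. Since $A_G$ acts row by row, $u$ is a row vector in all stability statements.

Fix $a\in\{0,1\}$. For an integer $m\ge3$ put $h=\pi/m$, and define
$$\|u\|^2=\sum_j\int_0^\pi|u(z_j(\theta))|^2\sin^a\theta\,d\theta,\qquad 
\|u\|_m^2=h\sum_j\sum_{k=0}^m|u(z_j(kh))|^2\sin^a(kh).$$
Let $L_a$ be the space with the first norm. Thus $L_1=L^2(\Gamma)$ with an equivalent norm, and $L_0\subset L_1$.

The trial space $X_n$, $n\ge 1$, is defined as follows.

- If $a=1$, it consists of all $u$ such that each $u\circ M_j$ is a polynomial of degree at most $n$. The terms $k=0,m$ are omitted from $\|\cdot\|_m$.
- If $a=0$, we also impose the zero-sum condition $\sum_j\varepsilon_j\,u|_{\Gamma_j}(z_0)=0$ at each vertex $z_0$. Here $\varepsilon_j=1$ for outgoing arcs and $\varepsilon_j=-1$ for incoming arcs. This condition makes $\mathcal C^\pm u$ continuous.

The numerical solution is
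$$\hat u=\operatorname*{argmin}_{u\in X_n}\|A_Gu-(G-I)\|_m. \tag{1}$$
Its matrix is assembled from the same closed-form Cauchy transforms as in [O].

**Olver's method is the case $a=0$, $m=n$.** To see this, number the arcs at a vertex $z_0$ counterclockwise and put $\hat G_j=G|_{\Gamma_j}(z_0)^{\varepsilon_j}$. As in [OT], suppose the product condition $\hat G_1\cdots\hat G_p=I$ holds. Any sector values $\Phi_1,\dots,\Phi_p=\Phi_0$ then satisfy
$$\sum_j(\Phi_j-\Phi_{j-1}\hat G_j)\hat G_{j+1}\cdots\hat G_p=0 .$$
So each vertex contributes one redundant equation and one zero-sum constraint. The collocation system is therefore square, and (1) solves it exactly whenever it is injective.

**The junction operator.** Parametrize each arc at $z_0$ from that end: let $z_j^0(t)$ be $z_j(t)$ or $z_j(\pi-t)$, so that $z^0_j(t)=z_0+\omega_jt^2+O(t^4)$. The $\omega_j$ are nonzero and have distinct arguments. For a tuple $F=(F_j)$ of even entire functions with $\int_0^\infty|F_j|^2s^ads<\infty$, set
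$$\Phi_F(\zeta)=\sum_j\frac1{\pi i}\int_0^\infty\frac{F_j(s)\,s\,ds}{s^2-\zeta/\omega_j},\qquad
(\mathcal JF)_{jk}=\Phi_F^+(\omega_jk^2)-\Phi_F^-(\omega_jk^2)\hat G_j .$$
Thus $\Phi_F$ is the Cauchy integral of $U_j(\zeta)=F_j(\sqrt{\zeta/\omega_j})$ over the outward rays $\omega_j[0,\infty)$. If $\sum_jF_j(0)=0$, the entries with $k=0$ are defined as limits along the rays.

Let $\mathcal P$ be the Hilbert space of tuples of even functions $F_j\in L^2(\mathbb R)$ with Fourier transforms supported in $[-\pi,\pi]$ and with $\sum_jF_j(0)=0$. Its norm is given by $\|F\|^2=\sum_j\int_0^\infty|F_j|^2$.

### 1.3 New results

Let $\mathcal K(Q)$ be the set of jumps with $\|G\|_\infty\le Q$ and $\|A_G^{-1}\|_{L_a\to L_a}\le Q$. Put
$$\operatorname{osc}_mG=\max_j\sup_{|\theta-\theta'|\le\pi/m}|G(z_j(\theta))-G(z_j(\theta'))|.$$

**Theorem 1 (any oversampling factor gives stability).** *Let $a\in\{0,1\}$, $\kappa>1$ and $Q\ge1$. There are $C,\eta,m_0>0$, depending only on $\Gamma,d,\kappa,Q$, such that*
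$$\|u\|\le C\|A_Gu\|_m\qquad(u\in X_n) \tag{2}$$
*whenever $G\in\mathcal K(Q)$, $m\ge\max(m_0,\kappa n)$ and $\operatorname{osc}_mG\le\eta$.*

No differentiability and no product condition are required.

Now let $\xi$ range over any set. Consider jumps $G^\xi$ on $\bigcup_{i=1}^\ell\Gamma_i^\xi$, where $\Gamma_i^\xi=\alpha_i(\xi)\Omega_i+\beta_i(\xi)$ and the contours $\Omega_i$ are fixed. Put $H_i^\xi(k)=G^\xi(\alpha_ik+\beta_i)$.

At stage $i$, the scaled and shifted solver [OT, Algorithm 4.1] solves the RHP on $\Omega_i$ with jump
$$\tilde H_i^\xi=\Psi_iH_i^\xi\Psi_i^{-1},\qquad\Psi_i(k)=(\Phi_{i-1}\cdots\Phi_1)(\alpha_ik+\beta_i).$$
Call the density $U_i^\xi$, and put $\Phi_i(z)=I+\mathcal C U_i^\xi((z-\beta_i)/\alpha_i)$. Then $\Phi_\ell\cdots\Phi_1$ solves the full problem.

Let $\hat U_i^\xi$ be the density obtained when every stage is solved by (1), with $a=1$ and parameters $n_i,m_i$, using the factors computed at earlier stages. Write $E_n(u)=\operatorname{dist}_{L_1}(u,X_n)$.

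**Theorem 2 (strong uniformity).** *Fix $\kappa>1$. Assume, uniformly in $\xi$:*

- **(H1)** *the $H_i^\xi$ are bounded and equicontinuous;*
- **(H2)** *$\operatorname{dist}(\Gamma_i^\xi,\Gamma_l^\xi)\ge c\max(|\alpha_i|,|\alpha_l|)$ for $i\ne l$, with $c>0$;*
- **(H3)** *the operators $A_{\tilde H_i^\xi}$ have bounded inverses on $L^2(\Omega_i)$.*

*Then there are $n_0$ and $C$, independent of $\xi$, with the following property. For $n_i\ge n_0$ and $m_i\ge\kappa n_i$, every stage has a unique solution, and*
$$\sup_\xi\|\hat U_i^\xi-U_i^\xi\|\to0\quad\text{as }\min_l n_l\to\infty,$$
$$\|\hat U_i^\xi-U_i^\xi\|\le C\sum_{l\le i}\sum_{k\ge0}2^{k/2}E_{2^kn_l}(U_l^\xi). \tag{3}$$
*In particular, if the $U_l^\xi$ are bounded in $H^s$ on each arc, with $s>1/2$, the error is $O((\min_l n_l)^{-s})$ uniformly in $\xi$.*

Compared with [OT], this removes Assumption 6.1, replaces weak by strong uniformity, needs only equicontinuity of the jumps, and improves the rate $n^{2+\beta-k}$ to $n^{-k}$. Section 5.2 compares the hypotheses in detail. The cost is a factor $\kappa$ in the number of rows, and the next theorem shows that the square method cannot satisfy such a statement.

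Call Olver's method *stable* for $G$ if (2) holds with $a=0$ and $m=n$ for all large $n$, with one constant $C$.

**Theorem 3 (the square method).**

**(a)** *Assumption 6.1 of [OT] is false. For $G\equiv-I$ on the unit circle, split into two semicircles, $A_G$ is unitary on $L^2$ but the collocation matrix is singular for every $n$.*

**(b)** *Let $G$ be a jump with invertible values. Olver's method is stable for $G$ if and only if all of the following hold.*

1. *$A_G$ is bounded below on $L_0$.*
2. *For each arc, the operator $B_j\psi(\theta)=\psi(e^{i\theta})+\psi(e^{-i\theta})G(z_j(\theta))$ is bounded below from the Hardy space $H^2$ of the disc to $L^2(0,\pi)$.*
3. *At each vertex, $F\mapsto((\mathcal JF)_{jk})_{j,\,k\ge0}$ is injective on $\mathcal P$.*

**(c)** *Olver's method converges strongly uniformly on every set of jumps that is compact in the supremum norm, provided each member satisfies conditions 2 and 3 and has $A_G$ invertible on $L_0$.*

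The form of (b), with global operators and local model operators, follows the pattern of [PR, JRS, JR, DS]. The proof here is direct.

For the last result, consider the Painlevé II problem of [OT, §7]. It has six rays $\arg z=\pi(2j-1)/6$. The jumps are alternately lower and upper unipotent triangular, with off-diagonal entries $s_je^{\pm i(8z^3/3+2xz)}$ and $s_{j+3}=-s_j$. The Stokes data lie on the surface
$$\mathcal S=\{s\in\mathbb C^3:\ s_1-s_2+s_3+s_1s_2s_3=0\}.$$
A *truncation* uses six affinely parametrized segments of equal length. It multiplies the off-diagonal entries by a smooth cutoff equal to $1$ near the origin and $0$ near the outer ends.

**Corollary 4.** *There is a nowhere dense analytic subset $Z\subset\mathcal S$, with $0\notin Z$, such that the following holds for $s\notin Z$. For every $x$ and every truncation for which $A_G$ is invertible on $L^2$, Olver's method is stable. The inverse in Assumption 6.1 then has norm $O(n^{1/2})$, and the error decays faster than any power of $n$.*

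The constants in these results come from compactness arguments and are not explicit. Uniform invertibility of the continuous problems remains a hypothesis, as in [OT]. I do not determine whether $Z$ is empty.

## 2. Cauchy transforms of piecewise polynomials

For functions of $\theta\in\mathbb T=\mathbb R/2\pi\mathbb Z$, the symbol $\|\cdot\|$ denotes the $L^2$ norm. Given $u$, put $f_j=u\circ z_j$, extended evenly to $\mathbb T$. Define
$$v_j=\mathbf 1_{(0,\pi)}(\sin\theta)^{a/2}f_j,\qquad w_j^\pm=(\sin\theta)^{a/2}(\mathcal C^\pm u)\circ z_j\ \text{ on }(0,\pi).$$
Let $\Pi_\pm$ be the Fourier multipliers with symbols $(1\pm\operatorname{sgn}k)/2$.

**Lemma 5.** *On $(0,\pi)$ we have $w_j^\pm=\pm\Pi_\mp v_j+(Rv)_j$, where $(Rv)_j(\theta)=\sum_l\int_0^\pi K_{jl}(\theta,\varphi)v_l(\varphi)\,d\varphi$ and*
$$|K_{jl}|+\sin\theta\,|\partial_\theta K_{jl}|+\sin\varphi\,|\partial_\varphi K_{jl}|\le\frac C{\sin\theta+\sin\varphi}. \tag{4}$$

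*Proof.* For a Möbius map $M$,
$$\frac{M'(y)}{M(y)-M(x)}=\frac1{y-x}-\frac1{y-M^{-1}(\infty)}. \tag{5}$$
The second term, which is absent if $M$ is affine, gives a kernel satisfying (4). For the first term use the identity
$$\frac{(\sin\theta)^{a/2}(\sin\varphi)^{1-a/2}}{\cos\varphi-\cos\theta}=\frac12\cot\frac{\theta-\varphi}2-\frac{q_a}2\cot\frac{\theta+\varphi}2,$$
where
$$q_0=1,\qquad q_1=\frac{\sqrt{\sin\theta}-\sqrt{\sin\varphi}}{\sqrt{\sin\theta}+\sqrt{\sin\varphi}} .$$
The first cotangent and the Plemelj term $\pm v_j/2$ together give $\pm\Pi_\mp v_j$. The second cotangent term satisfies (4), because $2\sin\frac{\theta+\varphi}2\ge\sin\theta+\sin\varphi$.

For $l\ne j$,
$$K_{jl}=\frac{(\sin\theta)^{a/2}(\sin\varphi)^{1-a/2}M_l'(\cos\varphi)}{2\pi i\,(z_l(\varphi)-z_j(\theta))}.$$
The angle condition gives $|z_l(\varphi)-z_j(\theta)|\ge c(\sin\theta+\sin\varphi)^2$. Together with $|z_j'(\theta)|\le C\sin\theta$, this gives (4). ∎

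By Hilbert's inequality, the right side of (4) is the kernel of a bounded operator on $L^2(0,\pi)$. Hence $\mathcal C^\pm$ are bounded on $L_a$, and
$$\|Rv\|+\|\sin\theta\,(Rv)'\|\le C\|u\|. \tag{6}$$
Dropping the arc index, Lemma 5 gives
$$(\sin\theta)^{a/2}A_Gu=\Pi_-v+(\Pi_+v)G+(Rv)(I-G). \tag{7}$$

Take $v=b(\theta)e^{iN\theta}$ on one arc, with $b\in C_c^\infty(0,\pi)$, and let $N\to\infty$. The right side of (7) is $vG+o(1)$ in $L^2$. So $G\in\mathcal K(Q)$ implies $\|b\|\le Q\|bG\|$ for all such $b$, and therefore
$$\|G^{-1}\|_\infty\le Q. \tag{8}$$

Next consider a sequence of piecewise polynomials $u=u_\nu$ with $\|u\|=O(1)$ and degree $n\le m$, where $m\to\infty$ and $n/m\to\sigma\in[0,1]$. We usually omit the index $\nu$. At a vertex define
$$F_j^\nu(s)=\varepsilon_jh^{(1+a)/2}u(z_j^0(hs)).$$
This is an even trigonometric polynomial in $hs$, and so is entire.

**Lemma 6 (limits at a vertex).** *Along a subsequence, $F_j^\nu\to F_j$ locally uniformly in $\mathbb C$, where $F_j$ is even and*
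$$|F_j(s)|\le Ce^{\pi\sigma|\operatorname{Im}s|},\qquad\int_0^\infty|F_j|^2s^a\,ds<\infty. \tag{9}$$
*For each $s>0$, the two boundary values of $h^{(1+a)/2}\mathcal Cu$ at $z_j^0(hs)$ converge to the corresponding boundary values of $\Phi_F$ at $\omega_js^2$. For each $S$ they are bounded by $C_S(1+|\log s|)$ on $(0,S]$, for large $\nu$. If the $u_\nu$ satisfy the zero-sum condition, then $\sum_jF_j(0)=0$ and the convergence also holds at $s=0$.*

*Proof.* Expanding in Chebyshev polynomials ($a=0$) or Legendre polynomials ($a=1$) and applying Cauchy–Schwarz gives $\|f_j\|_\infty\le Cn^{(1+a)/2}\|u\|$. Hence $|F_j^\nu(s)|\le Ce^{nh|\operatorname{Im}s|}$. Also $\int_0^{m/2}|F_j^\nu|^2s^ads\le C$. Montel's theorem and Fatou's lemma give the subsequence and (9).

Put $\zeta=(z-z_0)/h^2$ and $y_j=2h^{-2}(1\mp M_j^{-1}(z))$, with the sign for which $y_j=0$ at $z_0$. At $z_j^0(hs)$ we have $y_j=2h^{-2}(1-\cos hs)\to s^2$. Moreover $y_j/\zeta\to1/\omega_j$ locally uniformly in $\zeta$, with equality at $\zeta=0$.

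Write $F_j^\nu=P_j^\nu(y_j)$ with $P_j^\nu$ a polynomial. Then $P_j^\nu(y)\to F_j(\sqrt y)$ locally uniformly.

By (5), the contribution of $\Gamma_j$ to $2\pi i\,h^{(1+a)/2}\mathcal Cu$ is $\int_0^{4/h^2}P(t)(t-y)^{-1}dt$ plus a constant that tends to zero. Here $P=P_j^\nu$ and $y=y_j$. For $|y|\le T/2$ this integral equals
$$-P(y)\log(-y)+P(y)\log(T-y)+\int_0^T\frac{P(t)-P(y)}{t-y}dt+\int_T^{4/h^2}\frac{P(t)}{t-y}dt. \tag{10}$$
Under $t=2h^{-2}(1-\cos\theta)$ we have $dt/t=\cot(\theta/2)\,d\theta$. Cauchy–Schwarz therefore bounds the last integral by $CT^{-(1+a)/4}$, uniformly in $\nu$. The same decomposition and tail bound hold for $\Phi_F$. Arcs that do not meet $z_0$ contribute holomorphic terms tending to zero.

Letting $\nu\to\infty$ and then $T\to\infty$, we obtain
$$h^{(1+a)/2}\mathcal Cu=E^\nu(\zeta)-\frac1{2\pi i}\sum_lP_l^\nu(y_l)\log(-y_l),$$
$$\Phi_F=E(\zeta)-\frac1{2\pi i}\sum_lU_l(\zeta)\log(-\zeta/\omega_l), \tag{11}$$
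where $E$ is entire and $E^\nu\to E$ locally uniformly. This proves the assertions for $s>0$.

As $s\to0$ along arc $j$, we have $\log(-y_l)=2\log s+\log(-\omega_j/\omega_l)+o(1)$, where the constant is $\mp i\pi$ for $l=j$. The zero-sum condition cancels the $\log s$ terms. The remaining terms converge as $\nu\to\infty$. ∎

**Lemma 7 (upper bounds).** *For all $n\ge1$, $m\ge3$ and $u\in X_n$,*
$$\|(w_j^\pm)'\|_{L^2(h,\pi-h)}\le C(m+n)\|u\|,$$
$$\|\mathcal C^\pm u\|_m+h^{1/2}\max_{[h,\pi-h]}|w_j^\pm|\le C(1+n/m)^{1/2}\|u\| .$$

*Proof.* We have $\|(\sin\theta)^{a/2}f_j'\|_{L^2(0,\pi)}\le(n+1)\|u\|$. This follows from Parseval's identity if $a=0$, and from Legendre's differential equation if $a=1$.

Let $\chi_0$ be a cutoff equal to $1$ on $[h/2,\pi-h/2]$, supported in $[h/4,\pi-h/4]$, with $|\chi_0'|\le Cm$. Then $\|(\Pi_\pm(\chi_0v_j))'\|\le C(m+n)\|u\|$.

On $[h,\pi-h]$, the derivative of $\Pi_\pm((1-\chi_0)v_j)$ is dominated by the convolution of $|v_j|$ with $Ct^{-2}\mathbf 1_{|t|\ge h/2}$. Its norm is thus at most $Cm\|u\|$. With (6), this proves the first bound.

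On any interval $\Delta$ of length $h$,
$$h\max_\Delta|g|^2\le\int_\Delta|g|^2+2h\int_\Delta|g||g'|. \tag{12}$$
Summing over the grid intervals in $[h,\pi-h]$ proves the second bound, apart from the vertex terms when $a=0$.

For those terms, Lemma 6 with $m=n$ gives $|\mathcal C^\pm u(z_0)|\le Cn^{1/2}\|u\|$. Indeed, a sequence violating this would have no subsequence along which the rescaled vertex values converge. ∎

## 3. The oversampled junction problem

We use two classical facts [B, Chapters 6 and 9].

- An entire function of exponential type $t$ that is bounded on $\mathbb R$ is $O(e^{t|\operatorname{Im}s|})$.
- (Carlson's theorem.) A function holomorphic in $\operatorname{Re}s\ge1$ that is $O(e^{t|s|})$ there, with $t<\pi$, and vanishes at $1,2,\dots$ is identically zero.

**Lemma 8.** *Let $F$ be a tuple of even entire functions satisfying (9) with $\sigma<1$, and let the $\hat G_j$ be invertible. If $(\mathcal JF)_{jk}=0$ for all $j$ and all $k\ge1$, then $F=0$.*

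*Proof.* Let $t_j\le\pi\sigma$ be the exponential type of $F_j$, and put $\tau=\max_jt_j|\omega_j|^{-1/2}$. If $\gamma\in[0,\pi]$ is the angle between $\zeta$ and $\omega_j$, then
$$|U_j(\zeta)|\le C\exp\big(\tau|\zeta|^{1/2}\sin(\gamma/2)\big). \tag{13}$$

The function $\Phi_F$ is bounded outside any neighbourhood of $0$. Indeed, its $j$th term is
$$\frac1{2\pi i}\int_{\mathbb R}\frac{\operatorname{sgn}(s)F_j(s)}{s-w}ds,\qquad w=\sqrt{\zeta/\omega_j},$$
where $F_j\in L^2(\mathbb R)$ and $F_j,F_j'$ are bounded on $\mathbb R$.

Renumber and rotate so that $j=1$ attains the maximum $\tau$ and $\omega_1>0$. Let $\gamma_0$ be the smallest angle between two rays, with $\gamma_0=\pi$ if there is only one ray. Put $q=\cos(\gamma_0/2)<1$.

By (11), the two boundary values of $\Phi_F$ on the positive axis continue analytically to $|\arg\zeta|<\pi$. Call the continuations $\Psi_\pm$. Then $\Psi_+-\Psi_-=U_1$. Accounting for the jumps across the other rays gives
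$$\Psi_+=\Phi_F-\sum_{0<\arg\omega_l<\arg\zeta}U_l\quad(\operatorname{Im}\zeta>0),\qquad
\Psi_-=\Phi_F+\sum_{\arg\zeta<\arg\omega_l<0}U_l\quad(\operatorname{Im}\zeta<0).$$
Each ray in these sums makes an angle at most $\pi-\gamma_0$ with $\zeta$. So by (13), away from $0$,
$$|\Psi_\pm(\zeta)|\le Ce^{q\tau|\zeta|^{1/2}}\qquad\text{for }\pm\operatorname{Im}\zeta>0. \tag{14}$$
Since $\Psi_+-\Psi_-=U_1$, both functions are $O(e^{\tau|\zeta|^{1/2}})$ in the whole slit plane, away from $0$.

The function $\Psi_+(\omega_1s^2)-\Psi_-(\omega_1s^2)\hat G_1$ is therefore holomorphic and $O(e^{t_1|s|})$ in $\operatorname{Re}s\ge1$. It vanishes at the positive integers, and $t_1<\pi$. By Carlson's theorem, $\Psi_+=\Psi_-\hat G_1$ identically. Hence
$$U_1=\Psi_+(I-\hat G_1^{-1})=\Psi_-(\hat G_1-I).$$

Use the first expression in the upper half-plane and the second in the lower. By (14), $|U_1(\zeta)|\le Ce^{q\tau|\zeta|^{1/2}}$ everywhere. Thus $t_1\le qt_1$, so $t_1=0$ and $\tau=0$. By (13) and Liouville's theorem, every $F_j$ is constant. By (9) it is zero. ∎

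## 4. Proof of Theorem 1

Throughout, $m\to\infty$. For functions of $\theta$, the notation $o(1)$ refers to $L^2(\mathbb T)$. Put $|g|_h^2=h\sum_{k=0}^{2m-1}|g(kh)|^2$. We use three terms for sequences of functions on $\mathbb T$.

- $g$ is *tame* if $\|g\|+h\|g'\|=O(1)$.
- $g$ has *band $\sigma$* if it differs by $o(1)$ from trigonometric polynomials of degree at most $(\sigma+o(1))m$.
- $b$ is *slow* if $\|b\|_\infty=O(1)$ and $\|b'\|_\infty=o(m)$.

By (12), a tame sequence with $\|g\|\to0$ has $|g|_h\to0$. If $\|g'\|=o(m)$, then $g$ has band $0$. By Jackson's theorem, a slow sequence is uniformly within $o(1)$ of trigonometric polynomials of degree $o(m)$. So multiplying an $L^2$-bounded sequence by a slow one preserves its band.

**Lemma 9.** *Let $g$ be tame with band $\sigma\le1$, and suppose $|g|_h\to0$. Then for each $\sigma'<1$, the projection of $g$ onto the frequencies $|k|\le\sigma'm$ tends to zero. In particular, if $\sigma<1$ then $\|g\|\to0$.*

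*Proof.* Choose a Fourier partial sum $T$ of $g$, of degree $(\sigma+o(1))m$, with $\|g-T\|\to0$. The sequence $g-T$ is tame, so $|T|_h\to0$.

For large $m$ and $|k|\le\sigma'm$, no other frequency of $T$ is congruent to $k$ modulo $2m$. These Fourier coefficients of $T$ therefore equal its discrete Fourier coefficients. The discrete Parseval identity finishes the proof. ∎

Call a sequence $u_\nu$ as in Lemma 6 *diffuse* if $F_j^\nu\to0$ locally uniformly at every vertex. By Lemma 6 and dominated convergence, the norms of $v_j$ and $w_j^\pm$ on $(0,Sh)\cup(\pi-Sh,\pi)$ then tend to zero for each fixed $S$.

Let $\chi$ be the piecewise linear function on $\mathbb T$ that equals $1$ on $[2Lh,\pi-2Lh]$ and vanishes outside $[Lh,\pi-Lh]$. If $L=L_\nu\to\infty$ slowly enough, then $\chi$ is slow and
$$\|(1-\chi)v_j\|+\|(1-\chi)w_j^\pm\|_{L^2(0,\pi)}\to0. \tag{15}$$

**Lemma 10.** *Let $u_\nu\in X_n$ be diffuse, with $n/m\to\sigma$. Let $G=G_\nu$ be uniformly bounded, with $\|(G\circ z_j)'\|_\infty=o(m)$. Then $g_j=\chi\,(\sin\theta)^{a/2}(A_Gu)\circ z_j$ is tame and has band $\sigma$.*

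*Proof.* Tameness follows from Lemma 7.

We claim that $v_j$ has band $\sigma$. By (15), $v_j=\chi|\sin\theta|^{a/2}f_j+o(1)$. This proves the claim if $a=0$.

If $a=1$, then $h\|f_j\|^2\to0$. Indeed, the part of the integral within $Sh$ of $0$ or $\pi$ tends to zero by diffuseness, and the rest is at most $C/S$. Choose integers $D=o(m)$ with $\|f_j\|^2=o(D)$. By Jackson's theorem, $|\sin\theta|^{1/2}$ is uniformly within $CD^{-1/2}$ of a trigonometric polynomial of degree $D$. So $|\sin\theta|^{1/2}f_j$ has band $\sigma$, and the claim follows.

Now multiply (7) by $\chi$. The first two terms have band $\sigma$, because $\chi$ and $\chi G$ are slow. By (6), the derivative of $\chi(Rv)(I-G)$ has norm $O(m/L)+o(m)$. So this term has band $0$. ∎

**Proof of Theorem 1.** Suppose the theorem is false. Then there are $G_\nu\in\mathcal K(Q)$ and $u_\nu\in X_n$ with
$$m\to\infty,\quad m\ge\kappa n,\quad\operatorname{osc}_mG_\nu\to0,\quad\|u_\nu\|=1,\quad\|A_{G_\nu}u_\nu\|_m\to0 .$$
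Replace $G_\nu$ by its piecewise linear interpolant in $\theta$ at the nodes. This changes $G_\nu$ uniformly by $o(1)$ and leaves the discrete residual unchanged. Now $\|(G_\nu\circ z_j)'\|_\infty=o(m)$, and $\|A_{G_\nu}u_\nu\|\ge1/(2Q)$ for large $\nu$.

Pass to a subsequence along which $n/m\to\sigma\le1/\kappa$, the limits of Lemma 6 exist at all vertices, and the vertex values of $G_\nu$ converge. The limiting vertex values are invertible by (8).

For each fixed $k\ge1$, the residual at $z_j^0(kh)$, multiplied by $h^{(1+a)/2}$, tends to zero. By Lemma 6, its limit is $(\mathcal JF)_{jk}$ on an outgoing arc and $-(\mathcal JF)_{jk}\hat G_j^{-1}$ on an incoming arc. Lemma 8 gives $F=0$ at each vertex. So the sequence is diffuse.

Since $|g_j|_h\le\|A_{G_\nu}u_\nu\|_m$, Lemmas 9 and 10 give $\|g_j\|\to0$. With (15), this yields $\|A_{G_\nu}u_\nu\|\to0$, a contradiction. ∎

## 5. Uniform approximation

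### 5.1 Proof of Theorem 2

Define the consistency error
$$e_{n,m}(J)=\min_{p\in X_n}\big(\|u_J-p\|+\|A_Jp-(J-I)\|_m\big).$$

**Lemma 11.** *Let $G,J\in\mathcal K(Q)$ and $m\ge n$.*

**(a)** *If (2) holds for $G$, the solution of (1) is unique and*
$$\|\hat u-u_J\|\le C\big(e_{n,m}(J)+\|G-J\|_\infty\big).$$
*Here $C$ depends only on $\Gamma,d,Q$ and the constant in (2).*

**(b)** *As $n\to\infty$, $e_{n,m}(J)\to0$, uniformly for $m\ge n$ and for $J$ in any equicontinuous subset of $\mathcal K(Q)$.*

**(c)** *If $a=1$, then $e_{n,m}(J)\le C\sum_{k\ge0}2^{k/2}E_{2^kn}(u_J)$.*

*Proof.* (a) Uniqueness follows from (2). Let $p$ attain $e_{n,m}(J)$. Comparison with $p=0$ shows $\|p\|\le C$. By (2) and the minimality of $\hat u$,
$$\|\hat u-p\|\le C\|A_G(\hat u-p)\|_m\le2C\|A_Gp-(G-I)\|_m .$$
Moreover
$$A_Gp-(G-I)=A_Jp-(J-I)-(I+\mathcal C^-p)(G-J). \tag{16}$$
Lemma 7 bounds the discrete norm of the last term by $C\|G-J\|_\infty$.

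(b) Given $\delta>0$, the Arzelà–Ascoli theorem provides a finite $\delta$-net of the subset. For each $J$ in the net, choose a piecewise polynomial $p$ that vanishes at all vertices and satisfies $\|u_J-p\|<\delta$.

The residual of $p$ is continuous. So its discrete norm converges to its $L_a$ norm, which is at most $C\delta$. Changing $J$ by at most $\delta$ changes $u_J$ by at most $C\delta$. By (16) and Lemma 7, it also changes the discrete residual by at most $C\delta$.

(c) Assume the sum is finite. Let $p_k$ be the best approximation to $u_J$ from $X_{2^kn}$. By Lemma 7,
$$\|A_J(p_{k+1}-p_k)\|_m\le C2^{k/2}E_{2^kn}(u_J),$$
and $A_Jp_k$ converges uniformly for $\theta\in[h,\pi-h]$. The limit is $J-I$, since this is the $L^2$ limit and is continuous. Take $p=p_0$ and sum the series. ∎

**Proof of Theorem 2.** We first bound the inverse factors. Let $J\in\mathcal K(Q)$ on a contour $\Omega$, let $\Phi=I+\mathcal Cu_J$, and let $\operatorname{dist}(z_*,\Omega)\ge c$. For a row vector $b$,
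$$\mathcal C\Big[\frac{bu_J}{\cdot-z_*}\Big](z)=\frac{b(\Phi(z)-\Phi(z_*))}{z-z_*},\qquad\text{so}\qquad
A_J\Big[\frac{bu_J}{\cdot-z_*}\Big]=\frac{b\Phi(z_*)(J-I)}{\cdot-z_*}.$$
The ratio of the largest to the smallest value of $|z-z_*|$ on $\Omega$ is bounded. Hence $\|bu_J\|\le C|b\Phi(z_*)|$. Since $b=b\Phi(z_*)-\mathcal C[bu_J](z_*)$, we get $|b|\le C|b\Phi(z_*)|$. Combining this with direct estimates of the Cauchy integral,
$$|\Phi(z_*)|+|\Phi(z_*)^{-1}|\le C,\qquad|\Phi'(z_*)|\le C\operatorname{dist}(z_*,\Omega)^{-2}. \tag{17}$$

By (H2), (17) and induction on $i$, the functions $\Psi_i^{\pm1}$ are uniformly bounded and uniformly Lipschitz on each arc of $\Omega_i$. So the $\tilde H_i^\xi$ form an equicontinuous subset of some $\mathcal K(Q)$.

Let $\delta_i=\sum_{l<i}\|\hat U_l^\xi-U_l^\xi\|$. Assume inductively that $\delta_i\to0$ uniformly in $\xi$. By (H2) and (17), once $\delta_i$ is small, the computed factors are invertible on $\Gamma_i^\xi$. The computed jump $\hat H_i^\xi$ then satisfies $\|\hat H_i^\xi-\tilde H_i^\xi\|_\infty\le C\delta_i$.

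For $n_0$ large, independently of $\xi$, we therefore have $\hat H_i^\xi\in\mathcal K(2Q)$ and $\operatorname{osc}_{m_i}\hat H_i^\xi\le\eta$. Theorem 1 and Lemma 11(a) give
$$\|\hat U_i^\xi-U_i^\xi\|\le C\big(e_{n_i,m_i}(\tilde H_i^\xi)+\delta_i\big).$$
Lemma 11(b) closes the induction, and Lemma 11(c) gives (3). The last assertion follows from $E_n(u)\le Cn^{-s}\|u\|_{H^s}$. ∎

### 5.2 Comparison with the hypotheses of [OT]

In the setting of [OT], the components are disjoint, the $\beta_i$ are distinct constants, and the scales $\alpha_i(\xi)$ tend to zero. We take the scales to be continuous in $\xi$, as they are in the applications there.

Theorem 5.2 of [OT] assumes that $\xi\mapsto H_i^\xi$ is continuous in the supremum norm and that each stage is solvable. It also assumes $H_i^\xi-K_i^\xi\to0$ uniformly, for a "numerical parametrix" $K_i^\xi$. The criterion given for a numerical parametrix [OT, Proposition 5.2] requires uniform bounds on $\|K_i^\xi\|_{W^{k,\infty}}$ and on $\|A_{K_i^\xi}^{-1}\|$.

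These conditions imply (H1) and (H2). Since $\Phi_l=I+O(\alpha_l)$ on the other components, induction gives $\tilde H_i^\xi-K_i^\xi\to0$. Hence (H3) holds for large $\xi$ by a Neumann series, and on bounded intervals by continuity. The hypotheses of [OT, Theorem 5.1] are the case $K_i^\xi=H_i^\xi$ with $\xi$ large.

The abstract definition of a numerical parametrix postulates convergence of the method being used, so it does not transfer literally between methods. However, (H1) is needed only to choose the number of nodes independently of $\xi$.

Indeed, suppose the $H_i^\xi$ are merely continuous and uniformly bounded, and that (H2) and (H3) hold. Weak uniformity of any method with these trial spaces forces the sets $\{U_i^\xi\}_\xi$ to be relatively compact in $L^2$. Hence $\sup_\xi E_n(U_i^\xi)\to0$. For fixed $J$ and $m\to\infty$, we have $\operatorname{osc}_mJ\to0$, and Riemann sums give $\limsup_m e_{n,m}(J)\le CE_n(u_J)$. The proof above then gives strong uniformity in the degrees, with $m_i$ allowed to depend on $\xi$.

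## 6. The square method

From now on $a=0$ and $m=n$.

### 6.1 Proof of Theorem 3(a)

Take $M_1(x)=i(1+ix)/(1-ix)$ and $M_2(x)=-M_1(x)=1/M_1(-x)$. The jump $G=-I$ satisfies the product conditions of [OT] to all orders. We have $A_Gz^k=z^k$ for $k\ge0$ and $A_Gz^k=-z^k$ for $k<0$. So $A_G$ is unitary.

Work in one component. For a polynomial $p$ of degree at most $n$, define $u(M_1(x))=p(x)$ and $u(M_2(x))=p(-x)$. Then $u$ is Lipschitz on the circle, so $u\in X_n$. Also $u(1/z)=u(z)$. In terms of the Fourier coefficients $c_k$ of $u$,
$$A_Gu=c_0+\sum_{k\ge1}c_k(z^k-z^{-k}).$$

Require $c_0=0$, and require $A_Gu=0$ at the $n-1$ interior nodes of the upper semicircle. These are $n$ linear conditions on $n+1$ unknowns, so some $u\ne0$ satisfies them.

For this $u$, the function $A_Gu$ is continuous on the circle and odd under $z\mapsto1/z$. It therefore also vanishes at $\pm1$ and at the lower nodes. So $u$ lies in the kernel of the collocation matrix. ∎

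### 6.2 Sufficiency in Theorem 3(b)

**Lemma 12.** *Assume conditions 1 and 2. If $u_\nu\in X_n$ is diffuse and $\|A_Gu_\nu\|_n\to0$, then $\|u_\nu\|\to0$.*

*Proof.* Replace $G$ by its piecewise linear interpolants, as in Section 4. Conditions 1 and 2 persist uniformly for large $n$.

Choose an even $\lambda\in C_c^\infty(-1,1)$ equal to $1$ on $[-\frac12,\frac12]$. Let $\Lambda$ and $\Lambda_\pm$ be the Fourier multipliers with symbols $\lambda(k/n)$ and $\lambda(\pm k/n-1)$. In the variable $s=\theta/h$, each is convolution with a fixed Schwartz function. This has two consequences.

- Their commutators with slow multipliers tend to zero in operator norm.
- The rescalings of $\Lambda f_j$ and $\Lambda_\pm f_j$ at $0$ and $\pi$ tend to zero locally uniformly. This holds because the $F_j^\nu$ do so and are uniformly bounded on $\mathbb R$.

Let $u^\flat$ be the piecewise polynomial with $u^\flat\circ z_j=\Lambda f_j$. It is diffuse. Let $L$ grow so slowly that (15) also holds for $u^\flat$, and that $(1-\chi)\Lambda_\pm f_j\to0$ in $L^2(0,\pi)$. We now drop the arc index.

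*Step 1: the low frequencies vanish.* Write $f-\Lambda f=V'$ with $\|V\|\le C/n$. Then $v-v^\flat=\chi V'+o(1)$. Integration by parts and (4) give $\|R(\chi V')\|\le C\|V\|/(Lh)\to0$. Hence $Rv=Rv^\flat+o(1)$. Also
$$\Lambda v=\Lambda(\chi f)+o(1)=\chi\Lambda f+o(1)=v^\flat+o(1).$$

Let $g=\chi A_Gu$. Apply $\Lambda\chi$ to (7). The term $\chi(Rv)(I-G)$ has band $0$, so $\Lambda$ changes it by $o(1)$. We obtain
$$\Lambda g=\chi A_Gu^\flat+o(1).$$
By Lemmas 9 and 10, $\Lambda g\to0$. By (15), $A_Gu^\flat\to0$. Condition 1 gives $u^\flat\to0$, and hence $Rv\to0$.

*Step 2: the high frequencies vanish.* Put $\psi(w)=\sum_{0\le k<n/2}\hat f(n-k)w^k$ and $f_\pm=e^{\pm in\theta}\psi(e^{\mp i\theta})$. By Step 1,
$$f=f_++f_-+o(1),\qquad f_\pm=\Lambda_\pm f+o(1).$$
In particular $(1-\chi)f_\pm\to0$ in $L^2(0,\pi)$.

The frequencies of $f_\pm$ lie in $\pm[n/2,n]$ and $\chi$ is slow. So $\Pi_\pm v=\chi f_\pm+o(1)$. By (7),
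$$g=\chi(f_-+f_+G)+o(1).$$
Both $g$ and $\chi(f_-+f_+G)$ are tame, so $|\chi(f_-+f_+G)|_h\to0$.

At the node $\theta=kh$ we have $e^{\pm in\theta}=(-1)^k$. Thus $|\chi B\psi|_h\to0$. The sequence $\chi B\psi$ is tame with band $\frac12$, so it tends to zero by Lemma 9. Also $(1-\chi)B\psi\to0$ on $(0,\pi)$. Condition 2 gives $\psi\to0$, and so $f\to0$. ∎

Suppose now that conditions 1–3 hold and stability fails. Then there are $u_\nu\in X_n$, with $n\to\infty$, such that $\|u_\nu\|=1$ and $\|A_Gu_\nu\|_n\to0$. By Lemma 6 and the Paley–Wiener theorem, a subsequence has at each vertex a limit $F\in\mathcal P$ with $\mathcal JF=0$. By condition 3, this subsequence is diffuse. That contradicts Lemma 12. ∎

### 6.3 Necessity in Theorem 3(b), and part (c)

**Lemma 13.** *Fix a vertex $z_0$. Let $\mathcal D\subset\mathcal P$ be the dense subspace of tuples whose Fourier transforms lie in $C_c^\infty(-\pi,\pi)$. For each $F\in\mathcal D$ there are $u_n\in X_n$ whose rescalings converge to $F$ at $z_0$ and to $0$ at the other vertices, and*
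$$\|u_n\|\to\|F\|,\qquad c\|\mathcal JF\|_{\ell^2}\le\lim_n\|A_Gu_n\|_n\le C\|\mathcal JF\|_{\ell^2}.$$
*The constants $c,C>0$ do not depend on $F$. Moreover, $\mathcal J:\mathcal P\to\ell^2$ is bounded.*

*Proof.* On the arcs at $z_0$ put
$$u_n(z_j^0(t))=\varepsilon_jh^{-1/2}\sum_{l\in\mathbb Z}F_j\big((t+2\pi l)/h\big),$$
and put $u_n=0$ on the other arcs. By Poisson summation, this is an even trigonometric polynomial in $t$ of degree less than $n$. The zero-sum conditions hold up to errors smaller than any power of $1/n$. Correct them by linear polynomials of the same size. The claims about the rescalings and $\|u_n\|$ follow from the rapid decay of $F$.

On the arcs at $z_0$ we have $|v|+h|v'|\le C_Fh^{-1/2}(1+t/h)^{-3}$ for $0<t<\pi$. In particular $\|v\|_{L^1}\le C_Fh^{1/2}$. Split the singular integral in $\Pi_\pm v$ at distances $h/2$ and $t/2$ from the evaluation point, and use (4) for $Rv$. This gives
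$$|\mathcal C^\pm u_n|\le C_Fh^{1/2}/\sin\theta$$
at all interior nodes of all arcs.

So the nodes more than $S$ steps from both ends of their arc contribute at most $C_F/S$ to $\|A_Gu_n\|_n^2$. At the remaining nodes, Lemma 6 applies as in the proof of Theorem 1. Letting $S\to\infty$ gives the two-sided bound.

Lemma 7 now shows that $\mathcal J$ is bounded on $\mathcal D$. Each entry of $\mathcal JF$ is continuous on $\mathcal P$, by (10) and (11). Fatou's lemma extends the bound to $\mathcal P$. ∎

Assume that the method is stable.

*Condition 3.* Lemma 13 gives $\|F\|\le C\|\mathcal JF\|$ on $\mathcal D$, and hence on $\mathcal P$.

*Condition 1.* Fix a piecewise polynomial $u$ that vanishes at the vertices. Then $A_Gu$ is continuous, so $\|A_Gu\|_n\to\|A_Gu\|$. Such $u$ are dense in $L_0$.

*Condition 2.* Fix a polynomial $\psi$ with double zeros at $\pm1$. Such polynomials are dense in $H^2$. Put $b_\pm=\mathbf 1_{(0,\pi)}\psi(e^{\mp i\theta})\in C^1(\mathbb T)$. Define $u_n\in X_n$ by $v_j=e^{in\theta}b_++e^{-in\theta}b_-$ on arc $j$, and by zero elsewhere.

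The Fourier series of $b_\pm$ converge absolutely, so $\Pi_\pm v_j-e^{\pm in\theta}b_\pm\to0$ uniformly. Integration by parts and (4) give $Rv=O(1/n)$ uniformly. By (7), $\|A_Gu_n\|_n\to\|B_j\psi\|$, while $\|u_n\|\to\|\psi(e^{i\theta})\|$. This proves condition 2 and completes (b).

*Part (c).* By Lemma 7, $\|(A_G-A_J)u\|_n\le C\|G-J\|_\infty\|u\|$ on $X_n$. So stability for $G$ implies stability on a neighbourhood of $G$, with a common constant and a common threshold for $n$. A finite cover makes these uniform on the compact set. That set is equicontinuous and lies in some $\mathcal K(Q)$. Apply Lemma 11(a) and (b). ∎

### 6.4 Checking the conditions

*Condition 1.* Suppose the RHP has a solution $\Phi$ with $\Phi$ and $\Phi^{-1}$ bounded. The standard inversion formula (see [TO, Chapter 2]) is
$$A_G^{-1}r=\mathcal C^+[r(\Phi^+)^{-1}]\Phi^+-\mathcal C^-[r(\Phi^+)^{-1}]\Phi^- . \tag{18}$$
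It shows that $A_G$ is invertible on $L^2$ and on $L_0$.

This applies if $G$ is Lipschitz on each arc, satisfies the product condition, has $\det G=1$, and $A_G$ is invertible on $L^2$. In that case [OT, Theorem 3.1] states that $u_G$ is $H^1$ on each arc and satisfies the zero-sum condition. So $\Phi$ is bounded, and $\det\Phi\equiv1$ by Liouville's theorem.

*Condition 2 holds on any arc where $G$ is unipotent triangular.* For the scalar jump $1$, we have $B\psi=2\sum\psi_k\cos k\theta$, which is bounded below. In the triangular case, $B$ is a triangular operator matrix with these diagonal entries.

*Condition 2 also holds on any arc where $G+G^*>0$.* Put $\psi_\pm=\psi(e^{\pm i\theta})$ on $(0,\pi)$. Then $\operatorname{Re}\int_0^\pi\psi_+\psi_-^*=\pi|\psi(0)|^2\ge0$. Hence $\operatorname{Re}\int_0^\pi(B\psi)\psi_-^*\ge c\|\psi_-\|^2$. This bounds $\|\psi_-\|$, and then $\|\psi_+\|$, by $C\|B\psi\|$.

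*Condition 3 holds at any vertex where all $\hat G_j=I$.* There $(\mathcal JF)_{jk}=F_j(k)$, and the sampling theorem applies.

**Example.** Section 5.3 of [OT] considers the scalar jumps $1+\phi(x)(1+\xi^{-1/2}e^{i\xi x})$ on $[-1,1]$, with $\phi\in C_c^\infty(-1,1)$ and $|\phi|\le\frac12$. Only conditional weak uniformity is obtained there. For $4\le\xi\le\infty$ these jumps form a compact set. Each has positive real part, equals $1$ at the endpoints, and has the solution $\exp(\mathcal C\log G)$, which is bounded with bounded inverse. By Theorem 3(c), the original square method is strongly uniform for this family.

### 6.5 Proof of Corollary 4

Let $\mathcal J(s)$ be the junction operator at the origin, and let $Z$ be the set of $s\in\mathcal S$ for which it is not injective. The operator is affine in $s$ and independent of $x$. It is also independent of the truncation, because a common rescaling of the $\omega_j$ does not change it. At $s=0$ all $\hat G_j=I$, so $0\notin Z$.

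By Section 6.4, every truncation that is invertible on $L^2$ satisfies conditions 1 and 2. It also satisfies condition 3 at the outer ends. So it is stable when $s\notin Z$.

Let $r_n$ be the polynomial interpolant of $A_Gu$ at the nodes. The discrete Parseval identity and the bound $\|r_n\|_\infty\le Cn\|r_n\|_{L_1}$ give
$$\|u\|_{L_1}\le\|u\|_{L_0}\le C\|r_n\|_{L_0}\le Cn^{1/2}\|r_n\|_{L_1}.$$
For the last step, split the integral at $\sin\theta=1/n$. This is the claimed bound on the inverse. The truncated jump is $k$-regular, in the sense of [OT], for every $k$. So the estimate $O(n^{2+\beta-k})$ of [OT, §6] holds with $\beta=\frac12$ for every $k$.

It remains to describe $Z$. Fix $s_0\in\mathcal S$. The untruncated problem has a bounded solution with determinant one for all $x$ outside a discrete set [FIKN, Chapter 3]. For such an $x$, formula (18) gives invertibility on $L^2$. Long truncations are uniformly small perturbations of the jump, so some truncation is invertible on $L^2$. It satisfies conditions 1 and 2.

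We claim that $\mathcal J(s_0)$ has finite-dimensional kernel and closed range. Otherwise there is a weakly null sequence of unit vectors $F^\mu$ with $\mathcal J(s_0)F^\mu\to0$, and we may take $F^\mu\in\mathcal D$. Weak convergence in $\mathcal P$ implies locally uniform convergence. Apply Lemma 13 to $F^\mu$ with $n=n_\mu$ sufficiently large. This gives a diffuse sequence whose norms tend to $1$ and whose discrete residuals tend to $0$. That contradicts Lemma 12.

Let $N=\ker\mathcal J(s_0)$, and let $P$ be the orthogonal projection onto the range of $\mathcal J(s_0)$. For $s$ near $s_0$, the operator $P\mathcal J(s)$ maps $N^\perp$ isomorphically onto that range. Eliminating the $N^\perp$ component reduces $\mathcal J(s)F=0$ to $T(s)F_0=0$, where $T(s):N\to\ell^2$ is holomorphic in $s$.

Near $s_0$, the set $Z$ is therefore empty if $N=0$. Otherwise it is the common zero set of the minors of $T(s)$ of order $\dim N$. So $Z$ is analytic.

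Finally, $\mathcal S$ is irreducible, because its defining polynomial $s_2(s_1s_3-1)+(s_1+s_3)$ is linear in $s_2$ with coprime coefficients. Since $0\notin Z$, the set $Z$ is nowhere dense. ∎

## References

[B] R. P. Boas, *Entire Functions*, Academic Press, 1954.

[DS] V. D. Didenko and B. Silbermann, Stability of approximation methods on locally non-equidistant meshes for singular integral equations, *J. Integral Equations Appl.* 11 (1999), no. 3.

[FIKN] A. S. Fokas, A. R. Its, A. A. Kapaev and V. Yu. Novokshenov, *Painlevé Transcendents: The Riemann–Hilbert Approach*, AMS, 2006.

[JKM] P. Junghanns, R. Kaiser and G. Mastroianni, Collocation for singular integral equations with fixed singularities of particular Mellin type, *Electron. Trans. Numer. Anal.* 41 (2014), 190–248.

[JR] P. Junghanns and A. Rathsfeld, A polynomial collocation method for Cauchy singular integral equations over the interval, *Electron. Trans. Numer. Anal.* 14 (2002), 79–126.

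[JRS] P. Junghanns, S. Roch and B. Silbermann, Collocation methods for systems of Cauchy singular integral equations on an interval, *Comput. Technol.* 6 (2001), 88–124.

[MH] G. Maierhofer and D. Huybrechs, Convergence analysis of oversampled collocation boundary element methods in 2D, arXiv:2103.17212; see also arXiv:2201.11683.

[O] S. Olver, A general framework for solving Riemann–Hilbert problems numerically, *Numer. Math.* 122 (2012), 305–340.

[OT] S. Olver and T. Trogdon, Nonlinear steepest descent and the numerical solution of Riemann–Hilbert problems, arXiv:1205.5604; *Comm. Pure Appl. Math.* 67 (2014), 1353–1389. Numbering follows the arXiv version.

[PR] S. Prössdorf and A. Rathsfeld, Quadrature and collocation methods for singular integral equations on curves with corners, *Z. Anal. Anwend.* 8 (1989), 197–220.

[PS] S. Prössdorf and B. Silbermann, *Numerical Analysis for Integral and Related Operator Equations*, Birkhäuser, 1991.

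[T] T. Trogdon, On the convergence of Fourier spectral methods involving non-compact operators, arXiv:2305.14319.

[TO] T. Trogdon and S. Olver, *Riemann–Hilbert Problems, Their Numerical Solution, and the Computation of Nonlinear Special Functions*, SIAM, 2016.

[WB] G. Wechslberger and F. Bornemann, Automatic deformation of Riemann–Hilbert problems with applications to the Painlevé II transcendents, arXiv:1206.2446.
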